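\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Mor}{\mathcal M^{p,\lambda}}
\newcommand{\LMor}{\mathcal{LM}^{p,\lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fourier integral operators on Morrey spaces]
{The sharp loss of derivatives for Fourier integral operators on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the critical order for the boundedness of nondegenerate Fourier integral operators on the Morrey spaces $\Mor(\rn)$, for all $n\ge2$, $1\le p<\infty$ and $0\le\lambda<n$. For $p<2$ the answer has features with no counterpart in the Seeger-Sogge-Stein theorem. It involves a staircase function of $\lambda$, it can be better than on $L^p$, and phases of lower rank can be worse than the phase of the wave equation. The proof uses the tame geometry of the level sets of the kernel. We also find the critical order on local Morrey spaces, and show that interpolation between Morrey spaces fails for the localized wave propagator.
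\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $n\ge 2$, $1\le p<\infty$ and $0\le\lambda<n$. A measurable function on $\rn$ belongs to the Morrey space $\Mor$ when
\begin{equation}\label{normdef}
\|f\|_{p,\lambda}:=\sup_B\left(\frac1{r_B^\lambda}\int_B|f|^p\right)^{1/p}<\infty .
\end{equation}
Here $B$ runs over all balls and $r_B$ is the radius of $B$. Keeping only the balls with center $0$ gives the local Morrey space $\LMor$. For $\lambda=0$ both spaces are $L^p$.

To estimate an operator on a ball one usually treats the nearby part of $f$ with a Lebesgue inequality, and the rest with the size of the kernel. J.~Duoandikoetxea and M.~Rosenthal showed in \cite{DR21} that this procedure leads to necessary and sufficient conditions for Riesz transforms and fractional integrals on weighted local Morrey spaces. It relies on the kernel being singular only on the diagonal. This paper is about the basic class of operators which move singularities, the Fourier integral operators
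\begin{equation}\label{fio}
Tf(x)=\int_{\rn}e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi .
\end{equation}
The amplitude has order $m$ and compact support in $x$, and the phase is homogeneous and nondegenerate (see Subsection \ref{subfio}). Such an operator can gather into one small ball mass that was spread over a large set, and the Morrey norm is sensitive to this.

Put $u=1/p-1/2$. A.~Seeger, C.~D.~Sogge, and E.~M.~Stein proved in \cite{SSS91} that $T$ is bounded on $L^p$, $1<p<\infty$, if $m\le-(n-1)|u|$. The case of the wave equation is due to J.~Peral \cite{Pe80} and A.~Miyachi \cite{Mi80}, and it shows that the order is optimal. For Besov and Triebel-Lizorkin spaces see \cite{IRS21}. On Morrey spaces one can combine the $A_p$-weighted inequalities of D.~Dos Santos Ferreira and W.~Staubach \cite{DS14} with the extrapolation of \cite{DR18}. This gives boundedness for $p>1$ and $m\le-(n+1)/2$ when $\phi_{\xi\xi}$ has rank $n-1$. The estimates of \cite{SSS91} easily give $m<-\min\{(n-1)/2,(n-1)|u|+\lambda/p\}$. To our knowledge the critical order had not been determined for $\lambda>0$.

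We determine it for all values of the parameters. For $0\le k\le n-1$ define
\begin{equation}\label{exponents}
\kappa_k=\max_{\substack{k\le j\le n-1\\ j\in\Z}}\left(\frac j2-\frac{(j-\lambda)_+}p\right),\qquad
\delta=\min\{n-1,n-\lambda\}\,u ,
\end{equation}
and
\begin{equation}\label{sigma}
\sigma_k=\sigma_k(p,\lambda)=\max\{\kappa_k,\delta\}.
\end{equation}
Our main result (Theorem \ref{main}) is that all the operators \eqref{fio} with $\operatorname{rank}\phi_{\xi\xi}\ge k$ are bounded on $\Mor$ if $m<-\sigma_k$, and that this is false if $m>-\sigma_k$. Thus $\sigma_0$ is the loss of derivatives for general operators, with arbitrary caustics, and $\sigma_{n-1}$ is the loss for the wave equation. We do not decide what happens at $m=-\sigma_k$.

For $p\ge2$, and for $\lambda\ge n-1$, the easy bound above turns out to be optimal. The substance of the theorem lies in the remaining range, where three things happen.

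First, the loss can be smaller than on $L^p$. For $p=1$ and $\lambda=(2n-1)/3$ the wave equation loses $(n+1)/6$ derivatives, against $(n-1)/2$ on $L^1$.

Second, the wave equation is no longer the worst case. On $\mathcal M^{3/2,1}(\R^3)$ a spherical wave loses $1/3$ of a derivative and a cylindrical wave loses $1/2$. On $L^{3/2}(\R^3)$ the losses are $1/3$ and $1/6$. (Caustics are known to affect $L^p$-$L^q$ estimates with $p<q$; see \cite{Co04}.)

Third, $\kappa_0$ is a staircase function of $\lambda$. It equals $j/2$ on $[j,j+1-p/2]$ and then rises linearly to $(j+1)/2$ at $\lambda=j+1$. The reason is that a function in $\Mor$ may live on a fractal of dimension $\lambda$, while a smooth phase can only focus efficiently from a set of integer dimension.

The difficulty is to prove this last assertion without any information on the caustics. We reduce $T$ to a model whose kernel is an integral of a semialgebraic function. By a theorem of R.~Cluckers and D.~J.~Miller \cite{CM11}, the level sets of this kernel, and of the kernel of an associated operator of the form $U^*U$, have bounded topological complexity. A covering estimate of Vitushkin type then bounds the mass of a Morrey function on them. Tameness of parametric integrals was used to estimate oscillatory integrals by S.~Basu, S.~Guo, R.~Zhang, and P.~Zorin-Kranich in \cite{BGZZ21}.

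The necessary conditions are in Section \ref{secnec}, the model operator is studied in Section \ref{secmodel}, and the main theorem is proved in Section \ref{secsuf}. Section \ref{secwave} deals with the wave propagator, including the failure of interpolation, and Section \ref{secloc} with local Morrey spaces.

\subsection*{Notation}
\begin{itemize}
\item Points are written $\xi=(\xi',\xi_n)$, and $e_1,\dots,e_n$ is the standard basis. We put $t_+=\max\{t,0\}$ and $\widehat f(\xi)=\int e^{-iy\cdot\xi}f(y)\,dy$. The Fourier multiplier with symbol $h$ is $h(D)$, and its kernel is $\check h$.
\item $F\lesssim G$ stands for $F\le CG$, with $C$ independent of the frequency $N$, the balls and the functions involved. We write $F\sim G$ if this holds in both directions.
\item When a small $\eps>0$ has been fixed, $C$ may depend on it. Then $F\lessapprox G$ stands for $F\lesssim N^{C'\eps}G$, with $C'$ depending only on $n$.
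\end{itemize}

\section{Preliminaries}\label{secprel}

\subsection{Fourier integral operators}\label{subfio}
In \eqref{fio} we assume that
\[
|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{m-|\alpha|},
\]
and that $a$ vanishes for $|\xi|\le1$ and for $x$ outside a compact set. The phase is real, smooth for $\xi\ne0$, and positively homogeneous of degree one in $\xi$. Let $\Gamma$ be the closure of $\{(x,\xi/|\xi|):a(x,\xi)\ne0\}$, a compact set. We write $T\in\mathcal F^m_k$ if
\[
\det\phi_{x\xi}\ne0\quad\text{and}\quad\operatorname{rank}\phi_{\xi\xi}\ge k\qquad\text{on }\Gamma .
\]
The second condition is void for $k=0$.

A smooth dyadic partition of unity in $\xi$ gives $T=\sum_NT_N$, $N=1,2,4,\dots$, where the amplitude of $T_N$ is supported in $N/2\le|\xi|\le2N$. The kernel of $T_N$ is a Schwartz function of $y$, so $T_Nf$ is defined for $f\in\LMor\supset\Mor$. The series $\sum T_Nf$ converges in the sense of distributions to the usual extension of $T$ to $\mathcal S'$. In our positive results it also converges absolutely in the Morrey norm, so no density argument is needed. Our negative results use only Schwartz functions.

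Let $R_0=1+2\sup_\Gamma|\nabla_\xi\phi|$. Integration by parts shows that the kernel of $T_N$ is $O((N|y|)^{-J})$ for $|y|\ge R_0$ and every $J$. In estimating $T_Nf$ we may therefore assume that
\begin{equation}\label{suppf}
\operatorname{supp}f\subset B(0,R_0).
\end{equation}

\subsection{Tame sets}\label{subtame}
We call $S\subset\rn$ \emph{$\ell$-tame} if its intersection with each affine subspace, $\rn$ included, has at most $\ell$ connected components.

A real function is \emph{constructible} if it is a finite sum of products of globally subanalytic functions and logarithms of positive globally subanalytic functions. A complex function is constructible if its real and imaginary parts are. Semialgebraic functions are constructible. We use two known facts.

\begin{itemize}
\item[(C1)] If $F(z,\omega)$ is constructible on $Z\times\R^d$, with $Z$ semialgebraic, and $F(z,\cdot)$ is integrable for every $z\in Z$, then $\int F(z,\omega)\,d\omega$ is constructible on $Z$. This is \cite[Theorem 1.3]{CM11}, which extends \cite{CLR00}.
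\item[(C2)] If $F(z,x)$ is real and constructible on $Z\times\rn$, there is an $\ell$ such that $\{x\in B:F(z,x)\in I\}$ is $\ell$-tame for every $z\in Z$, every ball $B$ and every interval $I$.
\end{itemize}

For (C2), note that constructible functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM94}. The intersections of the sets in (C2) with affine subspaces form a definable family, and in such a family the number of components is bounded \cite[Chapter 3]{vdD98}.

The next lemma is a form of Vitushkin's bound for covering numbers (see \cite[Chapter 3]{YC04}). We include a proof.

\begin{lemma}\label{cover}
Let $S$ be an $\ell$-tame subset of a ball of radius $L$, and suppose that $S$ can be covered by at most $V$ balls of radius $1$. If $1\le r\le L$ and $j\in\{0,\dots,n-1\}$, then $S$ can be covered by
\[
C_n\,\ell\,\big((L/r)^j+Vr^{-j-1}\big)
\]
cubes of side $r$.
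\end{lemma}

\begin{proof}
Consider the grid of closed cubes with vertices in $z+r\Z^n$, where $z\in[0,r)^n$. A flat of codimension $i$, $0\le i\le n$, is obtained by fixing $i$ coordinates at values of the grid. Let $Z_i$ be the number of these flats which meet $S$.

For each cube meeting $S$ choose a face $F$ of least dimension which meets $S$. (The cube itself and its vertices count as faces.) Let $\Pi$ be the flat spanned by $F$. The relative boundary of $F$ misses $S$, so the relative interior of $F$ contains a whole component of $S\cap\Pi$. Different faces have disjoint relative interiors, and a face belongs to at most $2^n$ cubes. Hence at most $2^n\ell\sum_iZ_i$ cubes meet $S$.

For every $z$ we have $Z_i\le C_n(L/r)^i$, and the average of $Z_i$ over $z$ is at most $C_nVr^{-i}$. Use the first bound for $i\le j$ and the second for $i>j$.
\end{proof}

The staircase comes from the following consequence.

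\begin{lemma}\label{mass}
Let $1\le p\le2$, $0\le\lambda\le n-1$, $L\ge1$ and $V\ge L^k$. Let $S$ be an $\ell$-tame subset of a ball of radius $L\rho$, which can be covered by at most $V$ balls of radius $\rho$. Then
\begin{equation}\label{masseq}
\|g\|_{L^p(S)}\le C_{n,\ell}\,\rho^{\lambda/p}\,V^{u}L^{\kappa_k}\|g\|_{p,\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$ and $\|g\|_{p,\lambda}=1$. The definition of $\kappa_k$ says that
\begin{equation}\label{keyj}
\min\{j,\lambda\}\le p(ju+\kappa_k),\qquad j=k,\dots,n-1.
\end{equation}
If $V\ge L^{n-1}$, use $\int_S|g|^p\le L^\lambda$ and \eqref{keyj} with $j=n-1$.

Otherwise write $V=L^{j+\theta}$ with $k\le j\le n-2$ and $0\le\theta<1$. We claim that
\begin{equation}\label{masstheta}
\int_S|g|^p\lesssim L^{(1-\theta)\min\{j,\lambda\}+\theta\min\{j+1,\lambda\}} .
\end{equation}
For $\lambda\le j$ this is the trivial bound $L^\lambda$, and for $\lambda\ge j+1$ it is the trivial bound $V$. For $j<\lambda<j+1$ apply Lemma \ref{cover} with $r=L^\theta$. The two terms there are equal, so the integral is $\lesssim(L/r)^jr^\lambda$, as claimed. By \eqref{keyj} for $j$ and $j+1$, the right-hand side of \eqref{masstheta} is at most $(V^uL^{\kappa_k})^p$.
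\end{proof}

Tameness is essential here. For a Cantor set of dimension $\lambda$ one has $V\sim L^\lambda$, and \eqref{masseq} would require the exponent $\lambda/2$ in place of $\kappa_0$.

\section{Necessary conditions}\label{secnec}

For $0\le j\le n-1$ let $H_j(\xi)=(\xi_1^2+\dots+\xi_j^2+\xi_n^2)^{1/2}$, and define
\[
W^m_jf=\chi\cdot e^{iH_j(D)}\vartheta(D)|D|^mf .
\]
Here $\chi\in C_c^\infty$ equals $1$ on $B(0,4)$. The function $\vartheta$ is a symbol of order zero which vanishes for $|\xi|\le1$ and equals $1$ for large $\xi$ in a cone around $e_n$. If $j<n-1$ we take $\vartheta$ supported in $|\xi'|\le\xi_n$, where $H_j$ is smooth. The Hessian of $H_j$ has rank $j$, so $W_j^m\in\mathcal F^m_k$ for $k\le j$. The operator $W^m_{n-1}$ is the localized wave propagator.

\begin{theorem}\label{nec}
(a) If $W^m_j$ is bounded on $\Mor$, then
\[
-m\ge\frac j2-\frac{(j-\lambda)_+}p .
\]
(b) If $W^m_{n-1}$ is bounded on $\Mor$, then $-m\ge\delta$.
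\end{theorem}

\begin{proof}
Fix a nonzero $\gamma\in C_c^\infty$, $\gamma\ge0$, supported close to $e_n$, and let $N$ be large. Put $F_j=e^{iNH_j(D)}\check\gamma$. Let $\Sigma_j$ be the set of unit vectors in the span of $e_1,\dots,e_j,e_n$ with $x_n\le-1/2$. The kernel estimate for the wave equation in these $j+1$ variables, and integration by parts in the others, give
\begin{equation}\label{Fj}
|F_j(x)|\lesssim N^{-j/2}\big(1+\operatorname{dist}(x,N\Sigma_j)\big)^{-J}
\end{equation}
for every $J$. By Plancherel's theorem $\|F_j\|_2\sim1$.

Let $f$ be a Schwartz function with spectrum in $\operatorname{supp}\gamma$. Testing $W_j^m$ on $(|D|^{-m}f)(Nx)$ and rescaling, we get
\begin{equation}\label{test}
\big\|\chi_{B(0,4N)}\,e^{iNH_j(D)}f\big\|_{p,\lambda}\lesssim N^{-m}\big\||D|^{-m}f\big\|_{p,\lambda}.
\end{equation}
In the examples below the factor $|D|^{-m}$ just replaces $\gamma$ by a similar function, so it does not affect the upper bounds.

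(a) Take $f(x)=\overline{F_j(-x)}$. Then $e^{iNH_j(D)}f=\check\gamma$, and the left-hand side of \eqref{test} is $\gtrsim1$. By \eqref{Fj}, the integral of $|f|^p$ over a ball of radius $\rho$ is $\lesssim N^{-jp/2}\min\{\rho^n,\rho^j,N^j\}$. Hence $\|f\|_{p,\lambda}\lesssim N^{-j/2+(j-\lambda)_+/p}$, and (a) follows on letting $N\to\infty$.

(b) For $p\ge2$ we have $\delta\le0$, and (a) gives $-m\ge0$. Let $p<2$ and put
\[
\Lambda=(s'\Z^{n-1}\times s\Z)\cap B(0,N),\qquad s=N^{(1-\lambda)_+},\quad s'=N^{1-\frac{(\lambda-1)_+}{n-1}}.
\]
This set has $\sim N^\lambda$ points, which lie on $\lesssim N^{(\lambda-1)_+}$ vertical lines. A ball of radius $\rho\in[1,N]$ contains $\lesssim(1+\rho/s)(1+\rho/s')^{n-1}\lesssim\rho^\lambda$ of them. Therefore $f=\sum_{y\in\Lambda}\pm\check\gamma(\cdot-y)$ satisfies $\|f\|_{p,\lambda}\lesssim1$ for any choice of signs.

Let $S=\sum_{y\in\Lambda}|F_{n-1}(\cdot-y)|^2$. Since $N\Sigma_{n-1}$ is a Lipschitz graph over the variables $x'$, \eqref{Fj} shows that each vertical line contributes $O(N^{1-n})$ to $S$. Thus
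\[
\|S\|_\infty\lesssim N^{-\min\{n-1,n-\lambda\}},\qquad\int_{B(0,4N)}S\sim N^\lambda .
\]
By Khintchine's inequality there is a choice of signs for which
\begin{equation}\label{khin}
\int_{B(0,4N)}|e^{iN|D|}f|^p\gtrsim\int_{B(0,4N)}S^{p/2}\ge\|S\|_\infty^{-pu}\int_{B(0,4N)}S .
\end{equation}
The last expression is $\gtrsim N^{\lambda+p\delta}$, so \eqref{test} gives $N^\delta\lesssim N^{-m}$.
\end{proof}

\section{A model operator with tame kernel}\label{secmodel}

Fix $0<\eps<1/2$ and a degree $d$. Let $q(x,\omega)$ be a real polynomial on $\rn\times\R^{n-1}$ of degree at most $d$, with coefficients $O(1)$, and put
\[
\psi(x,\xi)=\xi_n\,q(x,\xi'/\xi_n),\qquad\xi_n>0 .
\]
We assume that at the point $(0,e_n)$
\begin{equation}\label{modelhyp}
|\det\psi_{x\xi}|\gtrsim1,\qquad|\det(\psi_{\xi_i\xi_j})_{i,j\le k}|\gtrsim1,\qquad|\partial_{x_1}\psi|\gtrsim1 .
\end{equation}
All constants in this section are uniform over such $q$. Choose a constant $\eta\in(0,1)$ so small that \eqref{modelhyp} persists for $|x|\le3n\eta$, $|\xi'|\le2\eta$, $\xi_n=1$. Let $\mathcal C$ be the convex cone $\{|\xi'|<\eta\xi_n\}$. On it $\psi_{x\xi}$ is within $O(\eta)$ of its value at $(0,e_n)$, so we may also assume that
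\begin{equation}\label{bilip}
|\nabla_x\psi(x,\xi)-\nabla_x\psi(x,\zeta)|\gtrsim|\xi-\zeta|,\qquad|x|\le3n\eta,\quad\xi,\zeta\in\mathcal C .
\end{equation}

Let $J=\lceil4n/\eps\rceil$ and $M=2J$. Define
\[
c(\xi)=\big(\eta^2-|\xi'/\xi_n|^2\big)^M\xi_n^Me^{-\xi_n}\quad\text{on }\mathcal C,
\]
and $c=0$ elsewhere. Then $c\in C^{M-1}(\rn)$ and
\begin{equation}\label{cbound}
|\partial^\alpha c(\xi)|\lesssim\xi_n^{M-|\alpha|}e^{-\xi_n/2}\chi_{\mathcal C}(\xi),\qquad|\alpha|<M .
\end{equation}
The model operator is $Ug(x)=\int K(x,y)g(y)\,dy$, where
\begin{equation}\label{defU}
K=\partial_{x_1}G,\qquad G(x,y)=\int e^{iN\psi(x/N,\xi)-iy\cdot\xi}c(\xi)^2\,d\xi .
\end{equation}

\begin{proposition}\label{model}
Let $1\le p\le2$ and $0\le\lambda\le n-1$. Let $Q$ be a cube with sides parallel to the axes, center $x_0$ and side $2\rho$, where $|x_0|\le\eta N$ and $1\le\rho\le\eta N$. Put $L=N/\rho$. If $g$ is supported in a ball $B^*$ of radius $O(N)$, $|g|\le1$ and $\|g\|_{p,\lambda}\le1$, then
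\[
\|Ug\|_{L^p(Q)}\lessapprox\rho^{\lambda/p+\delta}L^{\kappa_k}.
\]
\end{proposition}

The proof needs three lemmas. We freeze the phase at the center of $Q$, and set
\[
H(\xi)=\psi(x_0/N,\xi),\qquad E(v)=\int e^{iv\cdot\xi+iNH(\xi)}c(\xi)\,d\xi .
\]
Then $\|E\|_2\lesssim1$, and convolution with $E$ is bounded on $L^2$. With $\rho_1=N^\eps\rho$ and $w(v)=(1+|v|^2/\rho_1^2)^{-n}$, define
\[
P(y,z)=\int E(v-y)\overline{E(v-z)}\,w(v)\,dv,\qquad t(y)=P(y,y).
\]
One may think of $t(y)$ as the fraction of the energy emitted at $y$ which reaches $Q$.

\begin{lemma}\label{tame}
There is an $\ell=\ell(n,d,\eps)$ with the following property. If $F$ is one of the functions $t$, $|P(y,\cdot)|^2$, $\operatorname{Re}K(\cdot,y)$, $\operatorname{Im}K(\cdot,y)$, then $B\cap F^{-1}(I)$ is $\ell$-tame for every ball $B$ and every interval $I$.
\end{lemma}

\begin{proof}
Write $\xi=s(\omega,1)$ and integrate in $s$. This gives
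\begin{gather*}
E(v)=\int_{|\omega|<\eta}\frac{(M+n-1)!\,(\eta^2-|\omega|^2)^M\,d\omega}{\big(1-i[Nq(x_0/N,\omega)+v'\cdot\omega+v_n]\big)^{M+n}},\\
G(x,y)=\int_{|\omega|<\eta}\frac{(2M+n-1)!\,(\eta^2-|\omega|^2)^{2M}\,d\omega}{\big(2-i[Nq(x/N,\omega)-y'\cdot\omega-y_n]\big)^{2M+n}},
\end{gather*}
and a similar formula for $K$ by differentiation. The integrands are semialgebraic jointly in all the variables and in the parameters $N$, $\eta$, $x_0$ and the coefficients of $q$. They are bounded in $\omega$. By (C1), $E$ and $K$ are jointly constructible. Since $E$ is bounded in $v$, and $w$ is integrable and semialgebraic in $(v,\rho_1)$, a second use of (C1) shows that $P$ is jointly constructible. Now apply (C2).
\end{proof}

\begin{lemma}\label{freeze}
For $g\in L^2$ and $y\in\rn$,
\begin{gather}
\|Ug\|_{L^2(Q)}\lesssim\|E*g\|_{L^2(w)},\label{U2}\\
\int_Q|K(x,y)|\,dx\lesssim\rho^{(n-1)/2}\,t(y)^{1/2}.\label{U1}
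\end{gather}
\end{lemma}

\begin{proof}
For $j=0,1$ let
\[
A_jF(x)=\frac1{(2\pi)^n}\int e^{iN(\psi(x/N,\xi)-H(\xi))}\big(i\partial_{x_1}\psi(x/N,\xi)\big)^jc(\xi)\widehat F(\xi)\,d\xi .
\]
Then $Ug=A_1(E*g)$, $G(\cdot,y)=A_0(E(\cdot-y))$ and $K(\cdot,y)=A_1(E(\cdot-y))$. We claim that
\begin{equation}\label{Aj}
\|A_jF\|_{L^2(Q)}\lesssim\|F\|_{L^2(w)}.
\end{equation}

Multiply $|A_jF|^2$ by a smooth cutoff in $x/N$ which equals $1$ for $|x|\le2n\eta N$ and vanishes for $|x|\ge3n\eta N$, and integrate. The result is a quadratic form in $\widehat F$. By \eqref{bilip} and integration by parts in $x$, its kernel is $O(N^n(1+N|\xi-\zeta|)^{-n-1})$. Schur's test gives $\|A_jF\|_{L^2(Q)}\lesssim\|F\|_2$. This proves \eqref{Aj} for $F$ supported in $B(0,\rho_1)$.

For $x\in Q$ we have $|\partial_\xi^\alpha N(\psi(x/N,\xi)-H(\xi))|\lesssim\rho\,\xi_n^{1-|\alpha|}$ on $\mathcal C$. By \eqref{cbound}, the $\xi$-derivatives of order $J$ of the factor multiplying $\widehat F$ have $L^1$ norm $O(\rho^J)$. So the kernel of $A_j$ at $(x,v)$ is $O((\rho/|v|)^J)$. If $F$ vanishes on $B(0,\rho_1)$, the Cauchy-Schwarz inequality now gives
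\[
\|A_jF\|_{L^2(Q)}\lesssim N^{-\eps J}\rho_1^{\,n}\|F\|_{L^2(w)}\le\|F\|_{L^2(w)}.
\]
This proves \eqref{Aj}, and with it \eqref{U2}.

Write $Q=I\times Q'$, with $x_1\in I$ and $\bar x\in Q'$. By Lemma \ref{tame}, for fixed $\bar x$ the sets where $\partial_{x_1}\operatorname{Re}G$ is positive or negative consist of at most $\ell$ intervals each. The same holds for $\operatorname{Im}G$. Since $|I|\ge1$,
\[
\int_I|K|\,dx_1\le8\ell\sup_I|G|\lesssim\left(\int_I\big(|G|^2+|K|^2\big)dx_1\right)^{1/2}.
\]
Integrate over $Q'$, and use the Cauchy-Schwarz inequality and \eqref{Aj} with $F=E(\cdot-y)$. This gives \eqref{U1}.
\end{proof}

\begin{lemma}\label{Pprop}
The following hold.
\begin{enumerate}
\item[(a)] $\sum_it(y_i)\lessapprox1$ for every $\rho$-separated set $\{y_i\}$.
\item[(b)] $t(y)\lessapprox L^{-k}$.
\item[(c)] $\sum_{\nu\in\Z^n}\sup_{z\in\nu+[0,1]^n}|P(y,z)|^2\lesssim t(y)$.
\item[(d)] $|P(y,z)|\lesssim(L/|y-z|)^J$.
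\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum is $\int|E(v)|^2\sum_iw(v+y_i)\,dv$, and $\sum_iw(v+y_i)\lesssim N^{n\eps}$.

(b) Write $v=(v^1,v^2)$ and $\xi=(\xi^1,\xi^2)$ in $\R^k\times\R^{n-k}$. In the integral defining $E$, fix $\xi^2$ and substitute $\xi^1=\xi_n\omega^1$. The second condition in \eqref{modelhyp} allows us to use stationary phase with parameter $N\xi_n$. Thus the integral in $\xi^1$ is $O(N^{-k/2}\xi_n^{M+k/2}e^{-\xi_n})$, uniformly in $v^1$, and it vanishes unless $|\xi^2|\le2\xi_n$. By Plancherel's theorem, $\int|E(v^1,v^2)|^2dv^2\lesssim N^{-k}$. Hence
\[
t(y)\lesssim N^{-k}\int_{\R^k}\sup_{v^2}w(v^1,v^2)\,dv^1\lesssim(\rho_1/N)^k .
\]

(c) The function $P(y,\cdot)$ is obtained from $wE(\cdot-y)$ by a Fourier multiplier of modulus $(2\pi)^nc(\xi)$. Its norm in the Sobolev space $W^{n,2}$ is therefore $\lesssim\|wE(\cdot-y)\|_2\le t(y)^{1/2}$. Apply the Sobolev inequality on each unit cube.

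(d) We have
\[
P(y,z)=\int\widehat w(-\zeta)e^{-iy\cdot\zeta}\int e^{i(z-y)\cdot\xi}\,\Theta_\zeta(\xi)\,d\xi\,d\zeta ,
\]
where $\Theta_\zeta(\xi)=e^{iN(H(\xi+\zeta)-H(\xi))}c(\xi+\zeta)c(\xi)$. If $\xi$ and $\xi+\zeta$ lie in $\mathcal C$, so does the segment joining them, and
\[
|\partial^\alpha_\xi(H(\xi+\zeta)-H(\xi))|\lesssim|\zeta|\min\{\xi_n,\xi_n+\zeta_n\}^{-|\alpha|}.
\]
By \eqref{cbound}, the derivatives of $\Theta_\zeta$ of order $J$ have $L^1$ norm $O((1+N|\zeta|)^J)$. Therefore
\[
|y-z|^J|P(y,z)|\lesssim\int|\widehat w(\zeta)|(1+N|\zeta|)^Jd\zeta\lesssim(1+N/\rho_1)^J\lesssim L^J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Write $\kappa=\kappa_k$ and $\tau(y)=t(y)+N^{-4n}$. Since $|\kappa|\le n$, we have $\tau^{1/2}L^\kappa\ge N^{-3n}$. We shall apply Lemma \ref{mass} to sets given by Lemma \ref{tame} which satisfy its hypotheses only up to factors $\lessapprox1$. This costs another such factor: intersect the set with $\lessapprox1$ balls of the required radius, and enlarge $V$.

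\textit{Step 1.} We show that
\begin{equation}\label{rows}
\int|P(y,z)||g(z)|\,dz\lessapprox\tau(y)^{1/2}L^\kappa .
\end{equation}
By Lemma \ref{Pprop}(d), $|P(y,z)|\lesssim N^{-4n}$ for $|z-y|\ge N^\eps L$. Since $\|g\|_1\lesssim N^n$, the points where $|P(y,z)|\lesssim N^{-4n}$ contribute $O(N^{-3n})$. As $|P|\lesssim1$, the remaining points lie in $O(\log N)$ sets
\[
S_s=\{z\in B(y,N^\eps L):s<|P(y,z)|\le2s\},
\]
with $s$ dyadic. Suppose that $S_s$ is not empty and put $V=t(y)/s^2$. From $|P(y,z)|^2\le t(y)t(z)$ and Lemma \ref{Pprop}(b) we get $L^k\lessapprox V$. By Lemma \ref{Pprop}(c), $S_s$ is covered by $O(V)$ unit cubes. H\"older's inequality and Lemma \ref{mass}, with unit radius, give
\[
\int_{S_s}|P(y,z)||g(z)|\,dz\lessapprox s\,V^{1-1/p}\,V^uL^\kappa=sV^{1/2}L^\kappa=t(y)^{1/2}L^\kappa .
\]
This proves \eqref{rows}.

\textit{Step 2.} For dyadic $V$ let
\[
Y_V=\{y\in B^*:1/V<\tau(y)\le2/V\},\qquad g_V=g\chi_{Y_V}.
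\]
By Lemma \ref{Pprop}(b), $Y_V$ is empty unless $L^k\lessapprox V\le2N^{4n}$. There are $O(\log N)$ such values, so it suffices to estimate each $Ug_V$.

By Lemma \ref{Pprop}(a), the sum of $\tau$ over a $\rho$-separated subset of $B^*$ is $\lessapprox1$. Taking a maximal such subset of $Y_V$, we see that $Y_V$ is covered by $\lessapprox V$ balls of radius $\rho$. The radius of $B^*$ is $O(L\rho)$, so Lemma \ref{mass} gives
\begin{equation}\label{gV}
\|g_V\|_p\lessapprox\rho^{\lambda/p}V^uL^\kappa .
\end{equation}

\textit{Step 3.} Let $\mu=V^{-1/2}L^\kappa$. Write $g_V=g'+g''$, where $g'$ is the part on which $|g_V|\le\mu$. Then
\[
\|E*g'\|_{L^2(w)}^2\lesssim\|g'\|_2^2\le\mu^{2-p}\|g_V\|_p^p .
\]
For $y\in Y_V$ the right-hand side of \eqref{rows} is $\lesssim\mu$. Hence
\[
\|E*g''\|^2_{L^2(w)}\le\iint|P(y,z)||g''(y)||g(z)|\,dz\,dy\lessapprox\mu\|g''\|_1\le\mu^{2-p}\|g_V\|_p^p .
\]
Now $\mu^{2-p}=V^{-pu}L^{(2-p)\kappa}$, so the power of $V$ cancels the one in \eqref{gV}. We obtain $\|E*g_V\|_{L^2(w)}\lessapprox\rho^{\lambda/2}L^\kappa$. By H\"older's inequality and \eqref{U2},
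\begin{equation}\label{first}
\|Ug_V\|_{L^p(Q)}\lessapprox\rho^{nu+\lambda/2}L^\kappa=\rho^{\lambda/p+(n-\lambda)u}L^\kappa .
\end{equation}

\textit{Step 4.} By \eqref{U1}, $U$ maps $L^1(Y_V)$ to $L^1(Q)$ with norm $\lesssim(\rho^{n-1}/V)^{1/2}$. By \eqref{U2}, it maps $L^2(Y_V)$ to $L^2(Q)$ with norm $\lesssim1$. The Riesz-Thorin theorem and \eqref{gV} give
\begin{equation}\label{second}
\|Ug_V\|_{L^p(Q)}\lesssim(\rho^{n-1}/V)^u\|g_V\|_p\lessapprox\rho^{\lambda/p+(n-1)u}L^\kappa .
\end{equation}
The better of \eqref{first} and \eqref{second} is the required estimate.
\end{proof}

\section{Sufficient conditions}\label{secsuf}

We first transfer Proposition \ref{model} to an arbitrary smooth phase.

\begin{lemma}\label{dyadic}
Let $T\in\mathcal F^m_k$, $1\le p\le2$ and $0\le\lambda\le n-1$. For every $\eps>0$ and every ball $B$ of radius $r\in[1/N,1]$,
\[
\left(\frac1{r^\lambda}\int_B|T_Nf|^p\right)^{1/p}\le C_\eps N^{m+\eps}(Nr)^\delta r^{-\kappa_k}\|f\|_{p,\lambda}.
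\]
\end{lemma}

\begin{proof}
Since $\eps$ is arbitrary, a loss of $N^{C'\eps}$ is acceptable. We may assume \eqref{suppf}, and that $N$ is large in terms of $\eps$.

Use a partition of unity in $(x,\xi/|\xi|)$ at scale $N^{-\eps}$ to split $T_N$ into $O(N^{2n\eps})$ pieces. Fix one of them, and a point $(x^*,\xi^*)\in\Gamma$ in its support. Rigid motions of the input or of the output do not change Morrey norms. So we may assume that $x^*=0$ and $\xi^*=e_n$.

By homogeneity $e_n$ lies in the kernel of $\phi_{\xi\xi}(0,e_n)$. After a rotation of $\xi'$ this matrix is diagonal, with its entries in decreasing order of modulus. Since $\nabla_x\phi=\phi_{x\xi}\,\xi$, after a permutation of the coordinates of $x$ we also have $|\partial_{x_1}\phi(0,e_n)|\gtrsim1$. Thus $\phi$ satisfies \eqref{modelhyp}. The constants do not depend on the piece, because $\Gamma$ is compact.

Let $d=\lceil1/\eps\rceil\ge2$, and let $q$ be the Taylor polynomial of degree $d$ of $\phi(x,(\omega,1))$ at $(x,\omega)=(0,0)$. The corresponding $\psi$ satisfies \eqref{modelhyp}. In the region $|x|+|\xi'|\lesssim N^{-\eps}$, $\xi_n\sim1$, Taylor's formula gives
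\[
|\partial^\alpha_{x,\xi}\,N(\phi-\psi)|\le C_\alpha N^{\eps|\alpha|}\quad\text{for all }\alpha .
\]
We absorb $e^{iN(\phi-\psi)}$ into the amplitude and dilate space by the factor $N$. The piece becomes $N^m$ times the operator
\[
\widetilde Tf(x)=\int e^{iN\psi(x/N,\xi)}b(x/N,\xi)\widehat f(\xi)\,d\xi ,
\]
where $b$ is supported in that region and $|\partial^\alpha b|\le C_\alpha N^{\eps|\alpha|}$. Now $f$ is supported in $B(0,R_0N)$ and $B$ has radius $Nr$. Normalize $\|f\|_{p,\lambda}=1$.

On the support of $b$ the function $i\,\partial_{x_1}\psi\,c^2$ is smooth and bounded away from zero. Expand the quotient in a Fourier series in $x\in[-\pi,\pi]^n$:
\[
\frac{b(x,\xi)}{i\,\partial_{x_1}\psi(x,\xi)\,c(\xi)^2}=\sum_{\nu\in\Z^n}e^{i\nu\cdot x}h_\nu(\xi).
\]
With $\alpha_\nu=(1+N^{-\eps}|\nu|)^{-n-1}$ we have $\sum\alpha_\nu\lessapprox1$, and
\begin{equation}\label{hnu}
|\check h_\nu(y)|\le C_A\,\alpha_\nu(1+N^{-\eps}|y|)^{-A}\quad\text{for every }A.
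\end{equation}
The function $\widetilde Tf$ vanishes outside $B(0,\eta N)$, and on this ball
\[
\widetilde Tf(x)=\sum_\nu e^{i\nu\cdot x/N}\,Ug_\nu(x),\qquad g_\nu=\check h_\nu*f .
\]

By \eqref{hnu}, $\|g_\nu\|_\infty+\|g_\nu\|_{p,\lambda}\lessapprox\alpha_\nu$. Outside $B^*=B(0,2R_0N)$ the $L^1$ norm of $g_\nu$ is $O(\alpha_\nu N^{-A})$ for every $A$. That part is negligible, since $K$ is bounded. Finally, $B\cap B(0,\eta N)$ is covered by $O(1)$ cubes as in Proposition \ref{model}, with $\rho=\min\{Nr,\eta N\}\sim Nr$ and $L\sim1/r$. Apply the proposition to a multiple of each $g_\nu\chi_{B^*}$, and sum over $\nu$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, $1\le p<\infty$, $0\le\lambda<n$ and $0\le k\le n-1$, and let $\sigma_k$ be given by \eqref{sigma}.

(a) If $m<-\sigma_k$, every $T\in\mathcal F^m_k$ is bounded on $\Mor$.

(b) If $m>-\sigma_k$, at least one of the operators $W^m_k,\dots,W^m_{n-1}\in\mathcal F^m_k$ is unbounded on $\Mor$.
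\end{theorem}

\begin{proof}
Part (b) is Theorem \ref{nec}. For (a) it suffices to prove that
\begin{equation}\label{goal}
\left(\frac1{r^\lambda}\int_B|T_Nf|^p\right)^{1/p}\le C_\eps N^{m+\sigma_k+\eps}\|f\|_{p,\lambda}
\end{equation}
for every ball $B=B(x,r)$, and then to sum over $N$. Since $T_Nf$ is supported in a fixed compact set, we may take $r\le1$. We may also take $r\ge1/N$. Indeed, with $B'=B(x,1/N)$ the Sobolev inequality gives
\begin{equation}\label{sobolev}
\sup_{B'}|T_Nf|\lesssim N^{n/p}\sum_{|\alpha|\le n}N^{-|\alpha|}\|\partial^\alpha T_Nf\|_{L^p(B')},
\end{equation}
and $\partial^\alpha T\in\mathcal F_k^{m+|\alpha|}$. As $\lambda<n$, the case $r=1/N$ of \eqref{goal} for these operators implies the case $r<1/N$ for $T$.

\textit{Case $\lambda\le n-1$ and $p\le2$.} Use Lemma \ref{dyadic}. The numbers $Nr$ and $1/r$ are at least $1$ and their product is $N$, so $(Nr)^\delta r^{-\kappa_k}\le N^{\sigma_k}$.

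\textit{Case $\lambda\le n-1$ and $p>2$.} The theorem of \cite{SSS91} gives
\begin{equation}\label{sss}
\|T_Nf\|_p\lesssim N^{m+(n-1)|u|}\|f\|_p .
\end{equation}
By \eqref{suppf}, $\|f\|_p\lesssim\|f\|_{p,\lambda}$. Now \eqref{goal} follows from $r^{-\lambda/p}\le N^{\lambda/p}$, because $(n-1)|u|+\lambda/p=\kappa_{n-1}\le\kappa_k$.

\textit{Case $\lambda>n-1$.} Here $\kappa_k=(n-1)/2$. We use the angular decomposition of \cite{SSS91} (see also \cite[Chapter IX, \S4]{St93}). It writes the kernel of $T_N$ as a sum of $O(N^{(n-1)/2})$ kernels, indexed by directions $\xi_\nu$ and bounded by
\[
N^m\Psi_\nu\big(\nabla_\xi\phi(x,\xi_\nu)-y\big),\qquad\|\Psi_\nu\|_1\lesssim1 .
\]
After a finite partition of the amplitude, independent of $N$, the maps $x\mapsto\nabla_\xi\phi(x,\xi_\nu)$ are uniformly bi-Lipschitz on its support. Convolution with an integrable function and bi-Lipschitz changes of variable are bounded on $\Mor$. Hence $\|T_Nf\|_{p,\lambda}\lesssim N^{m+(n-1)/2}\|f\|_{p,\lambda}$.
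\end{proof}

The exponent $\kappa_k$ alone governs pointwise bounds. This gives a sharp form of Morrey's lemma for Fourier integral operators.

\begin{corollary}\label{morreylemma}
Every $T\in\mathcal F_k^m$ maps $\Mor$ boundedly into $L^\infty$ if $m<-\kappa_k-(n-\lambda)/p$. This is false if $m>-\kappa_k-(n-\lambda)/p$.
\end{corollary}

\begin{proof}
For $r=1/N$, each of the three cases above gives \eqref{goal} with $\kappa_k$ in place of $\sigma_k$. By \eqref{sobolev},
\[
\|T_Nf\|_\infty\le C_\eps N^{m+\kappa_k+(n-\lambda)/p+\eps}\|f\|_{p,\lambda}.
\]
Conversely, let $j$ attain the maximum in \eqref{exponents}. Before rescaling, the test function of Theorem \ref{nec}(a) has norm $\lesssim N^{-\kappa_k-(n-\lambda)/p}$. Its image under $W_j^m$ has size $\sim N^m$ at the origin.
\end{proof}

\section{The wave propagator}\label{secwave}

Theorem \ref{main} with $k=n-1$ shows that the critical order of the localized propagator $W^m_{n-1}$ is $-\sigma_{n-1}$, where
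\begin{equation}\label{sigmawave}
\sigma_{n-1}=\max\left\{\frac{n-1}2-\frac{(n-1-\lambda)_+}p,\ \min\{n-1,n-\lambda\}\,u\right\}.
\end{equation}

\subsection{Failure of interpolation}
H\"older's inequality shows that the natural interpolation parameters for Morrey spaces are $1/p$ and $\lambda/p$. The exponent \eqref{sigmawave} need not be convex in them.

\begin{corollary}\label{interp}
Let $n=3$ and $-15/22<m<-2/3$. The operator $W_2^m$ is bounded on $\mathcal M^{1,5/3}$ and on $\mathcal M^{6/5,1}$. It is unbounded on $\mathcal M^{12/11,15/11}$, which is the midpoint of these two spaces in the parameters $(1/p,\lambda/p)$.
\end{corollary}

\begin{proof}
The parameters of the three spaces are $(1,5/3)$, $(5/6,5/6)$ and $(11/12,5/4)$. The corresponding values of \eqref{sigmawave} are $2/3$, $2/3$ and $15/22$.
\end{proof}

That Morrey spaces lack the interpolation property was discovered by A.~Ruiz and L.~Vega \cite{RV95}; see also \cite{BRV99}. The corollary shows that this already happens for the wave propagator, acting from a space to itself.

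\subsection{The propagator without cutoff}
The improvement over $L^p$ is a local phenomenon. It disappears when the cutoff $\chi$ is removed.

\begin{corollary}\label{globalwave}
Let $\sigma=\max\{\kappa_{n-1},(n-1)|u|\}$. The operator $e^{i|D|}(1-\Delta)^{m/2}$ is bounded on $\Mor$ if $m<-\sigma$, and unbounded if $m>-\sigma$.
\end{corollary}

\begin{proof}
Let $m<-\sigma$. The low frequency part of the operator has an integrable kernel. For the high frequency part and balls of radius at most $1$, use translation invariance and Theorem \ref{main}, noting that $\sigma\ge\sigma_{n-1}$. For larger balls, recall that the kernel of this part is a Schwartz function plus a distribution supported in $B(0,2)$. So the $L^p$ estimate of \cite{Pe80,Mi80}, applied to $f\chi_{3B}$, is enough.

Conversely, if the operator is bounded, the proof of Theorem \ref{nec}(a) gives $-m\ge\kappa_{n-1}$. This settles the case $p\ge2$, where $\sigma=\kappa_{n-1}$. For $p<2$ repeat the proof of Theorem \ref{nec}(b) with $\Lambda=N\Z^n\cap B(0,R)$, where $R=N^{n/(n-\lambda)}$, and with $B(0,4R)$ in place of $B(0,4N)$. Again $\|f\|_{p,\lambda}\lesssim1$. Now $\|S\|_\infty\lesssim N^{1-n}$ and $\int_{B(0,4R)}S\sim R^\lambda$, so \eqref{khin} gives $-m\ge(n-1)u$.
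\end{proof}

\section{Local Morrey spaces}\label{secloc}

On local Morrey spaces there is neither a staircase nor an improvement over $L^p$. The critical order is obtained from \eqref{exponents} by dropping the positive part and the term $n-\lambda$.

\begin{theorem}\label{local}
Let $1\le p<\infty$, $0\le\lambda<n$, and
\[
\sigma_k^{\mathrm{loc}}=\max\left\{(n-1)u,\ \max_{k\le j\le n-1}\left(\frac j2-\frac{j-\lambda}p\right)\right\}.
\]
Every $T\in\mathcal F_k^m$ is bounded on $\LMor$ if $m<-\sigma_k^{\mathrm{loc}}$. This is false if $m>-\sigma_k^{\mathrm{loc}}$.
\end{theorem}

\begin{proof}
We may assume \eqref{suppf}, and then $\|f\|_p\lesssim\|f\|_{\LMor}$. As in the proof of Theorem \ref{main}, it suffices to consider $B=B(0,r)$ with $1/N\le r\le1$. For $p>2$ use \eqref{sss} and $r^{-\lambda/p}\le N^{\lambda/p}$. For $p\le2$ use Lemma \ref{dyadic} with $\lambda=0$, in which case $\kappa_k=-ku$. It gives
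\[
r^{-\lambda/p}\|T_Nf\|_{L^p(B)}\le C_\eps N^{m+\eps}(Nr)^{(n-1)u}r^{ku-\lambda/p}\|f\|_p .
\]
In both cases the bound is at most $C_\eps N^{m+\sigma_k^{\mathrm{loc}}+\eps}\|f\|_p$.

For the converse, note that \eqref{test} holds with local norms if $W_j^m$ is bounded on $\LMor$. By \eqref{Fj}, the function $\overline{F_j(-x)}$ is negligible on $B(0,N/2)$, so its local norm is $\lesssim N^{-j/2+(j-\lambda)/p}$. Hence $-m\ge j/2-(j-\lambda)/p$.

The term $(n-1)u$ matters only for $p<2$. Take $j=n-1$ and $f=\check\gamma(\cdot-Ne_n)$, whose local norm is $\lesssim N^{-\lambda/p}$. By \eqref{khin} for a single point, the local norm of its image is $\gtrsim N^{(n-1)u-\lambda/p}$. Hence $-m\ge(n-1)u$.
\end{proof}

\begin{remark}
Let $\lambda>0$ and $\lambda-n<\beta<\lambda$. By \cite[Proposition 2.3]{DR21}, the local Morrey space of Samko type with parameter $\lambda$ and weight $|x|^\beta$ coincides with $\mathcal{LM}^{p,\lambda-\beta}$. So Theorem \ref{local} also gives the critical order for these power weights.
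\end{remark}

\begin{thebibliography}{99}

\bibitem{BGZZ21} Basu, S.; Guo, S.; Zhang, R.; Zorin-Kranich, P.: A stationary set method for estimating oscillatory integrals. arXiv:2103.08844 (2021)

\bibitem{BRV99} Blasco, O.; Ruiz, A.; Vega, L.: Non interpolation in Morrey-Campanato and block spaces. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28}, 31--40 (1999)

\bibitem{CM11} Cluckers, R.; Miller, D. J.: Stability under integration of sums of products of real globally subanalytic functions and their logarithms. Duke Math. J. \textbf{156}, 311--348 (2011)

\bibitem{Co04} Comech, A.: $L^p$-$L^q$ regularity of Fourier integral operators with caustics. Trans. Amer. Math. Soc. \textbf{356}, 3429--3454 (2004)

\bibitem{CLR00} Comte, G.; Lion, J.-M.; Rolin, J.-P.: Nature log-analytique du volume des sous-analytiques. Illinois J. Math. \textbf{44}, 884--888 (2000)

\bibitem{DS14} Dos Santos Ferreira, D.; Staubach, W.: Global and local regularity of Fourier integral operators on weighted and unweighted spaces. Mem. Amer. Math. Soc. \textbf{229}, no. 1074 (2014)

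\bibitem{vdD98} van den Dries, L.: \textit{Tame Topology and O-minimal Structures}. London Math. Soc. Lecture Note Ser. 248, Cambridge University Press (1998)

\bibitem{DM94} van den Dries, L.; Miller, C.: On the real exponential field with restricted analytic functions. Israel J. Math. \textbf{85}, 19--56 (1994)

\bibitem{DR18} Duoandikoetxea, J.; Rosenthal, M.: Extension and boundedness of operators on Morrey spaces from extrapolation techniques and embeddings. J. Geom. Anal. \textbf{28}, 3081--3108 (2018)

\bibitem{DR21} Duoandikoetxea, J.; Rosenthal, M.: Singular and fractional integral operators on weighted local Morrey spaces. arXiv preprint (October 2021)

\bibitem{IRS21} Israelsson, A.; Rodr\'iguez-L\'opez, S.; Staubach, W.: Local and global estimates for hyperbolic equations in Besov-Lipschitz and Triebel-Lizorkin spaces. Anal. PDE \textbf{14}, 1--44 (2021)

\bibitem{Mi80} Miyachi, A.: On some estimates for the wave equation in $L^p$ and $H^p$. J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27}, 331--354 (1980)

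\bibitem{Pe80} Peral, J. C.: $L^p$ estimates for the wave equation. J. Funct. Anal. \textbf{36}, 114--145 (1980)

\bibitem{RV95} Ruiz, A.; Vega, L.: Corrigenda to ``Unique continuation for Schr\"odinger operators'' and a remark on interpolation of Morrey spaces. Publ. Mat. \textbf{39}, 405--411 (1995)

\bibitem{SSS91} Seeger, A.; Sogge, C. D.; Stein, E. M.: Regularity properties of Fourier integral operators. Ann. of Math. (2) \textbf{134}, 231--251 (1991)

\bibitem{St93} Stein, E. M.: \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press (1993)

\bibitem{YC04} Yomdin, Y.; Comte, G.: \textit{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer-Verlag, Berlin (2004)

\end{thebibliography}
\end{document}
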